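\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Continuity equations with differentiable reference measure]{On uniqueness for continuity equations in infinite dimensions with a general differentiable reference measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a probability measure on $\R^\infty$ with logarithmic derivatives $\beta_k\in L^q(\nu)$, $q>2$, and let $b=(b_k)$ be a Sobolev vector field. We prove that the equation
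$$
\dot\rho+\dv_\nu(\rho\cdot b)=0,\qquad \rho|_{t=0}=\rho_0,
$$
has at most one nonnegative solution in a suitable Lebesgue class. The main assumption is
$$
\sum_k\|b_k\|_{L^r(\nu)}\|\beta_k\|_{L^q(\nu)}<\infty .
$$
No convexity, curvature bound, product structure or Gibbs structure is required of $\nu$. The summability is sharp: for every divergent positive series, uniqueness fails in an example where the above terms are dominated by that series. We also show that the summability can be dropped for Gibbs measures with uniformly continuous interactions, but not for infinite powers of a smooth density on $\R^3$. As a consequence we obtain existence and uniqueness of the associated flows.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the continuity equation
$$
\dot\mu+\dv(\mu\cdot b)=0
$$
for curves of probability measures on $\R^\infty$. If the field $b=(b_k)$ is only weakly differentiable, uniqueness among all such curves cannot be expected. One therefore fixes a reference measure $\nu$ and requires $\mu_t=\rho_t\cdot\nu$, which leads to
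\begin{equation}\label{main-eq}
\dot\rho+\dv_\nu(\rho\cdot b)=0,\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
In infinite dimensions $\nu$ comes with the problem. It may be a Gibbs state or the invariant measure of a stochastic PDE. Often little is known about it beyond an integration by parts formula
\begin{equation}\label{ibp}
\int\partial_k\varphi\,d\nu=-\int\varphi\,\beta_k\,d\nu
\end{equation}
and some moments of the logarithmic derivatives $\beta_k$. Our aim is to determine how much of the theory of DiPerna, Lions and Ambrosio \cite{DL}, \cite{Am} follows from this information alone.

Let us recall what is known. The early constructions of flows by Cruzeiro \cite{Cr} and by Bogachev and Mayer-Wolf \cite{BM} need exponential integrability of $Db$. For Gaussian $\nu$, Ambrosio and Figalli \cite{AF} replaced this by an $L^p$ condition; see also \cite{FL}, \cite{DFR1}, \cite{Tr}. The starting point of the present work is the paper of Kolesnikov and R\"ockner \cite{KR}. They obtained existence for a large class of measures satisfying (\ref{ibp}), but uniqueness only for certain product measures and for uniformly log-concave Gibbs measures. Ambrosio and Trevisan \cite{AT} proved uniqueness under an $L^p$ gradient estimate for the heat semigroup of $\nu$. They derived this estimate from a lower curvature bound, and so covered log-concave measures. Da Prato, Flandoli and R\"ockner \cite{DFR2} proved existence for measures with exponentially integrable $\beta_k$, and uniqueness for particular ones, among them invariant measures of reaction--diffusion equations. In all these works uniqueness for $L^p$-Sobolev fields comes from a smoothing semigroup or a regular transport map. Neither is provided by (\ref{ibp}).

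Our main result (Theorem \ref{main} and Corollary \ref{cor}) uses nothing about $\nu$ except (\ref{ibp}). Let $1\le p<\infty$, $r\ge2$ and
\begin{equation}\label{exponents}
\frac1r+\frac2q<\frac1p .
\end{equation}
Suppose that $\|b\|\in L^r(\nu)$, $\|Db\|_{HS}\in L^p(\nu)$ and
\begin{equation}\label{sum}
\sum_{k=1}^\infty\|b_k\|_{L^r(\nu)}\|\beta_k\|_{L^q(\nu)}<\infty .
\end{equation}
Then (\ref{main-eq}) has at most one nonnegative solution which is bounded in $L^{p^*}(\nu)$. No assumption on the divergence is made, and $p=1$ is allowed. Condition (\ref{sum}) is the H\"older bound for the series $\sum_kb_k\beta_k$ in the formal expression $\dv_\nu b=\sum_k(\partial_kb_k+b_k\beta_k)$. It follows in particular that the uniqueness theorem of \cite{KR} for Gibbs measures needs neither log-concavity nor the Gibbs property.

Our second result (Theorem \ref{counter}) shows that (\ref{sum}) is the exact summability threshold. For every positive sequence with $\sum_k\lambda_k=\infty$ there is an example with $\|b_k\|_\infty\|\beta_k\|_\infty\le\lambda_k$ in which bounded solutions are not unique. The field is bounded, has smooth components and bounded divergence, and $\|Db\|_{HS}$ is integrable in every power. So the theorem of Ambrosio and Figalli does not extend to general differentiable measures, not even to those with $|\beta_k|\le1$.

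Beyond (\ref{sum}) some structure is thus necessary, but much less than a curvature bound is enough. We prove uniqueness for all $l^2$-valued $W^{1,2}$-fields when $\nu$ is a Gibbs measure with uniformly continuous finite-range interactions, at any temperature (Theorem \ref{gibbs}). Uniformity cannot be omitted here. Uniqueness fails for the infinite power of one smooth density on $\R^3$ whose interaction, together with its first two derivatives, grows as slowly as one wishes.

Our approach is Lagrangian. As in the work of Crippa and De Lellis \cite{CD} and Jabin \cite{Ja}, we show that two integral curves $X$, $X'$ cannot separate; see \cite{ABT} for this method in Gaussian spaces. To compare $b(X_t)$ with $b(X'_t)$ we join both points to a common point by short Gaussian segments $X_t+\tau s\xi$, $0\le\tau\le1$. The Sobolev norm controls $b$ on such a segment only if the density $w$ of $\nu$ does not become small on it. (In infinite dimensions $w$ is the density of an approximation.) It is not enough to know this for most $t$, since the curves may separate during the exceptional times. The key observation is that
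$$
(t,\tau)\mapsto\log\frac{w(X_t)}{w(X_t+\tau s\xi)}
$$
is a function of only \emph{two} variables, whatever the dimension of the space. After truncation its $t$-derivative is bounded in a Lebesgue norm by (\ref{sum}), and its $\tau$-derivative is small. Morrey's embedding in the plane then gives control at all times at once. This is the origin of (\ref{exponents}).

We do not claim that (\ref{exponents}) is optimal, and we do not treat signed solutions or BV fields. Our results do not contain those of \cite{AF} and \cite{AT}, where only the symmetric part of $Db$ is used.

The paper is organized as follows. Section 2 reduces uniqueness to a statement about curves, and Section 3 contains the main estimate. Existence is treated in Section 4. Uniqueness is proved in Section 5 for general measures and in Section 6 for Gibbs measures. The counterexamples are constructed in Section 7 and the flows in Section 8.

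{\bf Notations:} $p^*$ is the exponent conjugate to $p$. We write $\|\cdot\|$ for the $l^2$-norm, $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, and $\|\cdot\|_p$ for the $L^p(\nu)$-norm of a scalar or vector function. Products and quotients of sequences are taken coordinatewise. Further, $P_nx=(x_1,\dots,x_n)$, and $\gamma$ is the standard Gaussian measure. For $E\subset[0,T]\times\Omega$ we set $|E|=(dt\otimes\Prob)(E)$.

\section{Solutions and integral curves}

Let $\Cyl$ be the space of functions $\varphi(x_1,\dots,x_n)$ with $n\ge1$ and $\varphi\in C_b^\infty(\R^n)$. By a cut-off argument, compactly supported test functions lead to the same notions below. The logarithmic derivative $\beta_k\in L^1(\nu)$ is defined by (\ref{ibp}) with $\varphi\in\Cyl$. As in \cite{KR}, Sobolev derivatives and the divergence are the integrable functions defined by
$$
\int\varphi\,\partial_jf\,d\nu=-\int f(\partial_j\varphi+\varphi\beta_j)\,d\nu,
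\qquad
\int\varphi\,\dv_\nu b\,d\nu=-\int\langle b,\nabla\varphi\rangle\,d\nu ,
$$
where $f$, $f\beta_j$ and all $b_k$ are integrable. We set $Db=(\partial_jb_k)$. A general reference is \cite{Bo}.

Let $1\le p<\infty$, and let $b$ be a Borel field with $b_k\in L^p(\nu)$ for all $k$.

\begin{definition}
An $L^{p^*}$-solution of (\ref{main-eq}) on $[0,T]$ is a measurable family of probability densities $\rho_t$ such that $\sup_t\|\rho_t\|_{p^*}<\infty$ and
\begin{equation}\label{weak}
\int\varphi\rho_t\,d\nu=\int\varphi\rho_0\,d\nu+\int_0^t\!\!\int\langle b,\nabla\varphi\rangle\rho_s\,d\nu\,ds,
\qquad \varphi\in\Cyl,\ t\in[0,T].
\end{equation}
\end{definition}

\begin{definition}
A random curve $X_t$, $t\in[0,T]$, with absolutely continuous coordinates is called $p$-regular with constant $M$ if
\begin{equation}\label{regular}
\Exp\,\Phi(X_t)\le M\|\Phi\|_p\quad\mbox{for all $t$ and all Borel $\Phi\ge0$}.
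\end{equation}
It is an integral curve if a.s. $\dot X_t=b(X_t)$ coordinatewise for a.e. $t$. We say that $b$ has property $(U_p)$ if, for every $T$, any two $p$-regular integral curves on the same probability space with $X_0=X_0'$ coincide a.s.
\end{definition}

Condition (\ref{regular}) means that the law of $X_t$ has a density of norm at most $M$ in $L^{p^*}(\nu)$.

We use the superposition principle in $\R^\infty$ \cite[Theorem 7.1]{AT}. It states that if a weakly continuous curve of probability measures $\mu_t$ solves the continuity equation, and $\int_0^T\!\int|b_k|\,d\mu_t\,dt<\infty$ for every $k$, then there is a random integral curve whose law at each time $t$ is $\mu_t$.

\begin{lemma}\label{U-unique}
If $(U_p)$ holds, then two $L^{p^*}$-solutions with the same initial value coincide.
\end{lemma}

\begin{proof}
Represent the solutions by random integral curves, and couple them so that they have the same starting point and are conditionally independent given this point. Both curves are $p$-regular, so they coincide.
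\end{proof}

The next lemma allows us to work at one scale at a time.

\begin{lemma}\label{branch}
Let $|\cdot|_\varepsilon$, $0<\varepsilon\le1$, be equivalent norms on a Hilbert space such that $|v|_\varepsilon\to\infty$ as $\varepsilon\to0$ for every $v\ne0$. Let $\Delta_t$ be a random absolutely continuous curve in this space with $\Delta_0=0$. Set $E_\varepsilon=\{(t,\omega):0<|\Delta_t|_\varepsilon\le1\}$. Then $|E_\varepsilon|\to0$ and
$$
\Prob(\Delta\not\equiv0)\le\liminf_{\varepsilon\to0}\,
\Exp\min\Bigl\{1,\int_0^TI_{E_\varepsilon}|\dot\Delta_t|_\varepsilon\,dt\Bigr\}.
$$
\end{lemma}

\begin{proof}
The first claim holds because $I_{E_\varepsilon}\to0$ pointwise. If $\Delta(\omega)\not\equiv0$, then for small $\varepsilon$ the function $\min\{1,|\Delta_t|_\varepsilon\}$ takes both values $0$ and $1$. Its derivative is a.e. bounded by $I_{E_\varepsilon}|\dot\Delta_t|_\varepsilon$, so the time integral is at least $1$. Now apply Fatou's lemma.
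\end{proof}

We also recall an elementary fact. Two Gaussian vectors with the same covariance, whose means are at Cameron--Martin distance $d$, can be coupled so that they are equal with probability at least $1-d/\sqrt{2\pi}$.

\section{Sobolev estimates along curves}

Everywhere in this section $p,q,r$ are finite and satisfy (\ref{exponents}), and $s$, $\sigma$ are sequences with $0<s_k\le\sigma_k$. We consider two random curves $X$, $X'$ which are $p$-regular with constant $M$ and satisfy
\begin{equation}\label{speed}
\Exp\int_0^T\bigl(\|\dot X_t/\sigma\|^{r/p}+\|\dot X'_t/\sigma\|^{r/p}\bigr)\,dt\le M .
\end{equation}
They need not be integral curves. Let $E$ be a measurable set of pairs $(t,\omega)$ on which $\|(X_t-X'_t)/s\|\le1$. For a mapping $f=(f_k)$ we put
$$
G_f=\Bigl(\sum_{j,k}s_j^2(\partial_jf_k)^2\Bigr)^{1/2}.
$$
We are going to prove that for all $0<\lambda\le1$ and $K>0$
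\begin{multline}\label{key}
\Exp\min\Bigl\{1,\int_0^TI_E\|f(X_t)-f(X'_t)\|\,dt\Bigr\}\\
\le C\Bigl(\lambda^\kappa\|\sigma\beta\|_q+\lambda^{-1}\|s\beta\|_q+K|E|^{1/2}+\|(G_f-K)_+\|_p\Bigr),
\end{multline}
where $\kappa>0$ and $C$ depend only on $p,q,r,M,T$.

\subsection{Finite-dimensional estimates}

We start with an anisotropic form of Morrey's inequality.

\begin{lemma}\label{morrey}
Let $a,c>1$ and $\kappa=\frac12(1-\frac1a-\frac1c)>0$. Let $F(t,\tau)$ be a continuous function of class $W^{1,1}$ on $[0,1]^2$ with $F(t,0)=0$. Then for $0<\lambda\le1$
$$
\sup|F|\le C(a,c)\bigl(\lambda^\kappa\|\partial_tF\|_{L^a}+\lambda^{-1}\|\partial_\tau F\|_{L^c}\bigr).
$$
\end{lemma}

\begin{proof}
Set $\theta=\frac1a+\kappa$, so that $1-\theta=\frac1c+\kappa$. Given a point $z$, take a rectangle $R\subset[0,1]^2$ which contains $z$ and has sides $\lambda^\theta$, $\lambda^{1-\theta}$. For $0<u\le1$ contract $R$ towards $z$ by the factors $u^\theta$, $u^{1-\theta}$. The resulting rectangle has area $u\lambda$; let $m(u)$ be the mean of $F$ over it. By H\"older's inequality
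$$
|m'(u)|\le\frac1u\Bigl((u\lambda)^{\theta-\frac1a}\|\partial_tF\|_{L^a}+(u\lambda)^{1-\theta-\frac1c}\|\partial_\tau F\|_{L^c}\Bigr).
$$
Hence $|F(z)-m(1)|\le\kappa^{-1}\lambda^\kappa(\|\partial_tF\|_{L^a}+\|\partial_\tau F\|_{L^c})$. Finally, $|m(1)|\le\lambda^{-1}\|F\|_{L^1}\le\lambda^{-1}\|\partial_\tau F\|_{L^c}$.
\end{proof}

\begin{proposition}\label{fin}
Let $\nu=w\,dx$ be a probability measure on $\R^n$ with a smooth positive density, $\beta=\nabla\log w$, and let $f:\R^n\to\R^d$ be smooth. Then (\ref{key}) holds.
\end{proposition}

\begin{proof}
Let $\xi$ be a standard Gaussian vector independent of the curves. For $0\le\tau\le1$ set
$$
Z=X_t+\tau s\xi,\qquad \chi=I_{\{w(X_t)\le e\,w(Z)\}} .
$$
For every Borel $\Psi\ge0$ and all $t,\tau$ we have, by (\ref{regular}) and Jensen's inequality,
\begin{equation}\label{shift}
\Exp\bigl[\chi\Psi(Z,\xi)\bigr]
\le M\Bigl(\iint\Psi^p(x+\tau s\xi,\xi)\,e\,w(x+\tau s\xi)\,dx\,d\gamma(\xi)\Bigr)^{1/p}
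\le eM\|\Psi\|_{L^p(\nu\otimes\gamma)} .
\end{equation}

{\bf Step 1.} We estimate the probability that $\chi$ vanishes somewhere. Let
$$
F(t,\tau)=\min\Bigl\{1,\Bigl(\log\frac{w(X_t)}{w(Z)}\Bigr)_+\Bigr\}.
$$
This function is continuous, belongs to $W^{1,1}$, and vanishes for $\tau=0$. Almost everywhere
$$
|\partial_\tau F|\le\chi\,|\langle s\beta(Z),\xi\rangle|,\qquad
|\partial_tF|\le\bigl(\|\sigma\beta(X_t)\|+\chi\|\sigma\beta(Z)\|\bigr)\,\|\dot X_t/\sigma\| .
$$
Define $a,c$ by $\frac1c=\frac pq$ and $\frac1a=\frac pq+\frac pr$. Then $\frac1a+\frac1c<1$ by (\ref{exponents}). Inequality (\ref{shift}) with $\Psi=|\langle s\beta,\xi\rangle|^{q/p}$ gives
$$
\bigl(\Exp\|\partial_\tau F\|_{L^c}^c\bigr)^{1/c}\le C\|s\beta\|_q .
$$
By (\ref{regular}) and (\ref{shift}), the first factor in the bound for $\partial_tF$ has norm at most $C\|\sigma\beta\|_q$ in $L^{q/p}(\Prob)$. So (\ref{speed}) and H\"older's inequality give
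$$
\bigl(\Exp\|\partial_tF\|_{L^a}^a\bigr)^{1/a}\le C\|\sigma\beta\|_q .
$$
After rescaling time, Lemma \ref{morrey} yields
$$
\Exp\sup F\le\delta:=C\bigl(\lambda^\kappa\|\sigma\beta\|_q+\lambda^{-1}\|s\beta\|_q\bigr).
$$
For a given path of $X$ let $\Gamma=\{\xi:\sup F<1\}$. If $\xi\in\Gamma$, then $\chi=1$ for all $t$ and $\tau$. Define $\Gamma'$ in the same way from $X'$. By Chebyshev's inequality the event
$$
\Omega_0=\{\gamma(\Gamma)\ge9/10,\ \gamma(\Gamma')\ge9/10\}
$$
has probability at least $1-20\delta$.

{\bf Step 2.} Let $A$ be the matrix $(s_j\partial_jf_k)$, so that $\|A\|_{HS}=G_f$. Set
$$
h_t=\int\!\!\int_0^1\chi\,\|A(Z)\xi\|\,d\tau\,d\gamma(\xi),
$$
and define $h'_t$ similarly. Then $\int_\Gamma\|f(X_t+s\xi)-f(X_t)\|\,d\gamma\le h_t$.

Fix $(t,\omega)\in E$ with $\omega\in\Omega_0$. We can couple standard Gaussian vectors $\xi$, $\xi'$ so that $X_t+s\xi=X'_t+s\xi'$ with probability at least $3/5$. With probability at least $2/5$ we have in addition $\xi\in\Gamma$ and $\xi'\in\Gamma'$. Integrating the triangle inequality over this event, we get
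$$
\|f(X_t)-f(X'_t)\|\le\tfrac52(h_t+h'_t).
$$

Write $A=A_1+A_2$ with $\|A_1\|_{HS}\le K$ and $\|A_2\|_{HS}=(G_f-K)_+$. For every $m<\infty$ the $L^m(\gamma)$-norm of $\|A_i\xi\|$ is at most $C(m)\|A_i\|_{HS}$. Apply (\ref{shift}) to $\Psi=\|A_1\xi\|^2$ and to $\Psi=\|A_2\xi\|$. With the Cauchy inequality for the first part, this gives
$$
\Exp\int_0^TI_E\,h_t\,dt\le CK|E|^{1/2}+C\|(G_f-K)_+\|_p .
$$
The same holds for $h'$. The complement of $\Omega_0$ contributes at most $20\delta$ to (\ref{key}).
\end{proof}

\subsection{Infinite-dimensional estimates}

We now smooth the measure, the mapping and both curves with the same noise.

\begin{proposition}\label{infin}
Let $\nu$ be a probability measure on $\R^\infty$ with $\|\sigma\beta\|_q<\infty$. Let $f\in L^r(\nu;l^2)$ have Sobolev derivatives $\partial_jf_k$ with $G_f\in L^p(\nu)$. Then (\ref{key}) holds.
\end{proposition}

\begin{proof}
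By monotone convergence we may assume that $f$ has finitely many components. Let $(x,\zeta)$ have law $\nu\otimes\gamma$ and let $Y_n=P_n(x+\zeta/n)$. The law $\nu_n$ of $Y_n$ has the smooth positive density $w_n(y)=\int k_n(y-P_nx)\,d\nu$, where $k_n$ is a Gaussian kernel. For integrable $h$ the function
$$
\Pi_nh(y)=\frac1{w_n(y)}\int h(x)\,k_n(y-P_nx)\,d\nu=\Exp[h(x)\,|\,Y_n=y]
$$
is smooth. If $h\in L^m(\nu)$, $1\le m<\infty$, takes values in a separable Hilbert space, then
\begin{equation}\label{conv}
\Pi_nh(Y_n)\to h(x)\quad\mbox{in }L^m(\nu\otimes\gamma).
\end{equation}
Indeed, conditional expectations are contractions, so it suffices to consider bounded Lipschitz cylindrical $h$. For these the error is at most twice the norm of $h(x)-h(Y_n)$, which is $O(1/n)$.

The function $x\mapsto k_n(y-P_nx)$ belongs to $\Cyl$. Integrating by parts we obtain, for $j\le n$,
$$
\partial_j\log w_n=\Pi_n\beta_j,\qquad
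\partial_j\Pi_nf=\Pi_n\partial_jf+\Pi_n(f\beta_j)-\Pi_nf\cdot\Pi_n\beta_j .
$$
By Jensen's inequality, the norms $\|\sigma\beta\|_q$ and $\|s\beta\|_q$ do not increase when $\nu$ is replaced by $\nu_n$. Moreover,
$$
(G_{\Pi_nf}-K)_+\le\Pi_n(G_f-K)_++\|\Pi_n(f\otimes s\beta)-\Pi_nf\otimes\Pi_n(s\beta)\|_{HS}.
$$
The last term tends to $0$ in the norm of $L^p(\nu_n)$ by (\ref{conv}), because $\frac1r+\frac1q<\frac1p$.

Take $\zeta$ independent of the curves, and set $X^n_t=P_n(X_t+\zeta/n)$, $X'^{\,n}_t=P_n(X'_t+\zeta/n)$. By Jensen's inequality these curves are $p$-regular with respect to $\nu_n$, with the same constant. They satisfy (\ref{speed}), and $\|(X^n_t-X'^{\,n}_t)/s\|\le1$ on $E$. Apply Proposition \ref{fin} to them, with the measure $\nu_n$ and the mapping $\Pi_nf$. By (\ref{regular}) and (\ref{conv}),
$$
\sup_t\Exp\|\Pi_nf(X^n_t)-f(X_t)\|\le M\|\Pi_nf(Y_n)-f(x)\|_{L^p(\nu\otimes\gamma)}\to0,
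$$
and likewise for $X'$. So (\ref{key}) passes to the limit.
\end{proof}

\section{Existence}

For the construction of flows we need an existence statement which makes no assumption on $\nu$. The a priori bound behind it goes back to \cite{Cr}, \cite{BM}; see also \cite{AF}, \cite{KR}, \cite{DFR2}. We use it in dual form.

\begin{proposition}\label{exist}
Let $\nu$ be a probability measure on $\R^\infty$, $1\le p<\infty$, $b_k\in L^p(\nu)$ for all $k$, and let $\dv_\nu b$ exist. Let $\rho_0$ be a probability density. Assume one of the following:
\begin{itemize}
\item[1)] $\exp(c(\dv_\nu b)_-)\in L^1(\nu)$ for some $c>0$, $\rho_0\in L^{p_0^*}(\nu)$ for some $1\le p_0<p$, and $T=c\log(p/p_0)$;
\item[2)] $(\dv_\nu b)_-$ is bounded, $\rho_0\in L^{p^*}(\nu)$, and $T$ is arbitrary.
\end{itemize}
Then (\ref{main-eq}) has an $L^{p^*}$-solution on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\phi$ be a finite sum of functions $\alpha(t)\varphi(x)$ with $\alpha\in C^1[0,T]$, $\alpha(T)=0$, $\varphi\in\Cyl$. Set $\mathcal L\phi=\dot\phi+\langle b,\nabla\phi\rangle$. We claim that
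\begin{equation}\label{dual}
\int\phi(0,\cdot)\rho_0\,d\nu\le C\int_0^T\|(\mathcal L\phi)_-\|_p\,dt .
\end{equation}
For $\delta>0$ let $u=\delta\log(1+e^{\phi/\delta})$. Then $u\ge\phi$, $\inf u>0$, $u(T,\cdot)=\delta\log2$ and $\mathcal Lu\ge-(\mathcal L\phi)_-$. Put $m(t)=p_0e^{t/c}$ in case 1) and $m(t)=p$ in case 2). Let $N(t)=\|u(t,\cdot)\|_{m(t)}$ and $v=(u/N)^m$. The definition of the divergence gives
$$
\frac{\dot N}N=\frac{\dot m}{m^2}\int v\log v\,d\nu+\frac1m\int v\,\dv_\nu b\,d\nu+\int v\,\frac{\mathcal Lu}u\,d\nu .
$$
The sum of the first two terms is bounded below by a constant $-\Lambda\le0$ independent of $u$. This is clear in case 2). In case 1) it follows from the entropy inequality
$$
c\int v\,(\dv_\nu b)_-\,d\nu\le\int v\log v\,d\nu+\log\int e^{c(\dv_\nu b)_-}d\nu .
$$
By H\"older's inequality, $\dot N\ge-\Lambda N-\|(\mathcal L\phi)_-\|_p$. Integrating and letting $\delta\to0$ we obtain (\ref{dual}).

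By (\ref{dual}), applied to $\pm\phi$, the linear functional $-\mathcal L\phi\mapsto\int\phi(0,\cdot)\rho_0\,d\nu$ is well defined on a subspace of $L^1([0,T];L^p(\nu))$. It is dominated by the sublinear functional $h\mapsto C\int_0^T\|h_+\|_p\,dt$. Its Hahn--Banach extension is continuous and nonnegative, so it is given by a nonnegative $\rho$ with $\|\rho_t\|_{p^*}\le C$ for a.e. $t$.

This yields (\ref{weak}) for a.e. $t$. The exceptional set can be chosen independently of $\varphi$, since $\Cyl$ is separable for the seminorm $\|\varphi\|_p+\|\langle b,\nabla\varphi\rangle\|_p$. At the remaining times define $\rho_t$ as a weak$^*$ limit. The choice $\varphi=1$ shows that every $\rho_t$ is a probability density.
\end{proof}

\section{Uniqueness for differentiable measures}

\begin{theorem}\label{main}
Let $\nu$ be a probability measure on $\R^\infty$ with logarithmic derivatives $\beta_k$. Let $1\le p<\infty$ and $q,r\in(1,\infty]$ satisfy $\frac1r+\frac2q<\frac1p$. Assume that
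\begin{itemize}
\item[1)] there are numbers $0<\sigma_k\le1$ such that
$$
\Bigl(\sum_k\sigma_k^2\beta_k^2\Bigr)^{1/2}\in L^q(\nu),\qquad
\Bigl(\sum_k\sigma_k^{-2}b_k^2\Bigr)^{1/2}\in L^r(\nu);
$$
\item[2)] the Sobolev derivatives $\partial_jb_k$ exist and $\|Db\|_{HS}\in L^p(\nu)$.
\end{itemize}
Then $b$ has property $(U_p)$. In particular, for every $T$ and every $\rho_0$ equation (\ref{main-eq}) has at most one $L^{p^*}$-solution on $[0,T]$.
\end{theorem}

\begin{remark}
The weights $\sigma_k$ do not enter assumption 2). Nor is it assumed that $b$ is a limit of smooth cylindrical fields in the Sobolev norm, or that $\nu$ is quasi-invariant.
\end{remark}

\begin{proof}
Since the inequality for the exponents is strict, we may assume that $q$ and $r$ are finite. Let $X$, $X'$ be $p$-regular integral curves with $X_0=X'_0$. By 1) and (\ref{regular}) they satisfy (\ref{speed}) for some $M$. In particular, $\Delta=X-X'$ is absolutely continuous in the Hilbert space with norm $\|v/\sigma\|$.

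For $0<\varepsilon\le1$ set
$$
s_k=\min\{\varepsilon,\sigma_k\},\qquad |v|_\varepsilon=\|v/s\| .
$$
Then $\|v/\sigma\|\le|v|_\varepsilon\le\varepsilon^{-1}\|v/\sigma\|$ and $|v|_\varepsilon\ge\|v\|/\varepsilon$, so Lemma \ref{branch} applies. Split the coordinates of $b/s$ into two groups:
$$
f=(b_k/\varepsilon)_{\sigma_k>\varepsilon},\qquad
R_\varepsilon=\Bigl(\sum_{\sigma_k\le\varepsilon}\sigma_k^{-2}b_k^2\Bigr)^{1/2}.
$$
We have
$$
|\dot\Delta_t|_\varepsilon\le\|f(X_t)-f(X'_t)\|+R_\varepsilon(X_t)+R_\varepsilon(X'_t).
$$
Since $s_j\le\varepsilon$ for all $j$, we also have $G_f\le\|Db\|_{HS}$.

By dominated convergence $\|R_\varepsilon\|_p\to0$ and $\|s\beta\|_q\to0$ as $\varepsilon\to0$. In addition $|E_\varepsilon|\to0$. Hence Lemma \ref{branch} and Proposition \ref{infin} with $E=E_\varepsilon$ give
$$
\Prob(X\not\equiv X')\le C\lambda^\kappa\|\sigma\beta\|_q+C\bigl\|(\|Db\|_{HS}-K)_+\bigr\|_p .
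$$
Let $\lambda\to0$ and $K\to\infty$. The last assertion follows from Lemma \ref{U-unique}.
\end{proof}

\begin{corollary}\label{cor}
If $r\ge2$, assumption 1) of Theorem \ref{main} can be replaced by
$$
\|b\|\in L^r(\nu),\qquad\sum_k\|b_k\|_r\|\beta_k\|_q<\infty ,
$$
where all $\beta_k$ belong to $L^q(\nu)$.
\end{corollary}

\begin{proof}
No $\beta_k$ vanishes identically, since $\nu$ is finite. Take
$$
\sigma_k^2=\min\Bigl\{1,\frac{\|b_k\|_r}{\|\beta_k\|_q}+\frac{2^{-k}}{\|\beta_k\|_q^2}\Bigr\}.
$$
Then $\sum_k\sigma_k^2\|\beta_k\|_q^2<\infty$ and
$\sum_k\sigma_k^{-2}b_k^2\le\|b\|^2+\sum_{b_k\ne0}b_k^2\,\|\beta_k\|_q/\|b_k\|_r$.
It remains to use the triangle inequality in $L^{q/2}(\nu)$ and in $L^{r/2}(\nu)$.
\end{proof}

\begin{example}
The hypotheses of the uniqueness theorem in \cite[Section 7.2]{KR} include the bounds $\sup_k\|\beta_k\|_q<\infty$ for all finite $q$ and $\sum_k\|b_k\|_r^{p_0/2}<\infty$, where $1<p_0\le2$ and $r>p_0$. These two bounds already give assumption 1), with $\sigma_k^2=\min\{1,\|b_k\|_r+2^{-k}\}$. For $r\ge2$ one argues as above, and for $r<2$ one uses $\|b/\sigma\|^r\le\sum_k|b_k/\sigma_k|^r$.

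Thus uniqueness does not require the uniform log-concavity, the finite-range Gibbs structure or the bounds on $\nabla\beta_k$ assumed there. The weighted summability of $\partial_jb_k$ can be replaced by assumption 2). This confirms the expectation, stated in \cite{KR}, that the weight is superfluous.
\end{example}

\begin{example}
Let $\nu$ be the invariant measure of the stochastic Burgers equation on $[0,1]$ driven by space-time white noise, or of the reaction--diffusion equation considered in \cite{DFR2}. In the sine basis $\|\beta_k\|_q\le C_qk^2$ for all finite $q$; see \cite{DD} and \cite[Section 1]{DFR2}. Hence $L^{p^*}$-solutions are unique whenever $\|Db\|_{HS}\in L^p(\nu)$ and $\sum_kk^2\|b_k\|_r<\infty$ for some $r\ge2$ with $r>p$. No further property of the dynamics is needed.
\end{example}

\section{Gibbs measures}

In this section we remove the summability assumption for Gibbs measures with the formal Hamiltonian
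$$
H=\sum_iV_i(x_i)+\frac12\sum_{i,j}J_{ij}x_ix_j+\sum_{A\in\mathcal A}W_A(x_A).
$$
Here $\nu$ is called a Gibbs measure if, for every finite $\Lambda$, the conditional law of $x_\Lambda$ given the other coordinates has density proportional to $e^{-H_\Lambda}$, where $H_\Lambda$ is the sum of the terms which involve $\Lambda$.

\medskip

{\bf Assumption (G):} There is a number $N$ such that
\begin{itemize}
\item[1)] $V_i\in C^2(\R)$ and $V_i''\ge-N$;
\item[2)] $J$ is symmetric, $|J_{ij}|\le N$, and each row has at most $N$ nonzero entries;
\item[3)] each $A\in\mathcal A$ has at most $N$ elements, and each $i$ lies in at most $N$ of these sets;
\item[4)] the functions $W_A$ have a common modulus of continuity $\omega$.
\end{itemize}

\medskip

The interactions need not be small, and the Gibbs measure need not be unique. Since $\nu$ may have no logarithmic derivatives, we measure smoothness by the relaxed energy
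$$
\mathcal E(f)=\inf\Bigl\{\liminf_n\int\|\nabla\varphi_n\|^2d\nu:\ \varphi_n\in\Cyl,\ \varphi_n\to f\mbox{ in }L^2(\nu)\Bigr\}.
$$
If the gradient is closable and the $b_k$ lie in the domain of its closure, then $\sum_k\mathcal E(b_k)=\int\|Db\|_{HS}^2\,d\nu$.

\begin{theorem}\label{gibbs}
Let $\nu$ be a Gibbs measure satisfying {\bf (G)}. Assume that $\|b\|\in L^2(\nu)$ and $\sum_k\mathcal E(b_k)<\infty$. Then $b$ has property $(U_2)$, and (\ref{main-eq}) has at most one $L^2$-solution.
\end{theorem}

We shall show that $b(x)$ can be recovered from a noisy observation of $x$, with an error of the order of the noise. Conditioning on a Gaussian observation is the idea of Eldan's stochastic localization \cite{El}. The choice of a covariance which cancels $J$ follows Bauerschmidt and Bodineau \cite{BB}.

For small $\varepsilon$ the operator $Q=\varepsilon^{-2}\,{\rm Id}-J$ on $l^2$ satisfies $\frac12\varepsilon^{-2}\le Q\le2\varepsilon^{-2}$. Let $x$ have law $\nu$, let $\zeta$ be an independent centered Gaussian vector in $\R^\infty$ with covariance $Q^{-1}$, and set $Y=x+\zeta$.

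\begin{lemma}\label{mmse}
There is a constant $C$ such that for all small $\varepsilon$ and all $f\in L^2(\nu)$
$$
\Exp\bigl(f(x)-\Exp[f(x)\,|\,Y]\bigr)^2\le C\varepsilon^2\mathcal E(f).
$$
\end{lemma}

\begin{proof}
We may assume that $f\in\Cyl$. The law of $\zeta$ is a Gibbs measure for $\frac12\langle Q\zeta,\zeta\rangle$, because the finite sum $(Q\zeta)_i$ is uncorrelated with $\zeta_j$ for $j\ne i$. Substitute $\zeta=y-x$ in the joint conditional density of $(x_\Lambda,\zeta_\Lambda)$. We see that for a.e. $y$ the conditional law $\nu^y$ of $x$ given $Y=y$ is a Gibbs measure for
$$
\sum_iU_i(x_i)+\sum_AW_A(x_A),\qquad U_i(t)=V_i(t)+\frac{t^2}{2\varepsilon^2}-(Qy)_i\,t .
$$
For small $\varepsilon$ we have $U_i''\ge\frac12\varepsilon^{-2}$. The one-site conditional measures of $\nu^y$ are proportional to $e^{-U_i-G}dt$. Here $G$ depends on at most $N^2$ other coordinates, and
$$
|G(t)-G(t')|\le\delta\,(1+|t-t'|/\varepsilon),\qquad\delta=N\omega(\varepsilon).
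$$

Let $\tilde G$ be a mollification of $G$ at scale $\varepsilon$. Then $|G-\tilde G|\le2\delta$ and $|\tilde G''|\le C\delta\varepsilon^{-2}$. So $(U_i+\tilde G)''\ge\frac14\varepsilon^{-2}$ for small $\varepsilon$. By the Bakry--\'Emery criterion and the bounded perturbation lemma (see \cite{BGL}), all one-site measures satisfy the Poincar\'e inequality with constant $C\varepsilon^2$.

Let $\pi_i$ be the probability measure proportional to $e^{-U_i}dt$, and let $m_i$ be its mean. Under $\pi_i$ the variable $(t-m_i)/\varepsilon$ has Gaussian tails, uniformly in $i,y,\varepsilon$. Hence $\int|e^{G(m_i)-G}-1|\,d\pi_i\le C\delta$. So every one-site measure at $i$ is within $C\delta$ of $\pi_i$ in total variation. Let $c_{ij}$ be the Dobrushin coefficient, that is, the largest total variation distance between one-site measures at $i$ for two configurations differing only at $j$. As $\pi_i$ does not depend on the configuration, $\sum_jc_{ij}\le CN^2\delta\le\frac12$ for small $\varepsilon$.

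Under this condition \cite[Theorem 2.1]{Wu} states that every finite-volume Gibbs distribution satisfies $\Var f\le2\sum_i\Exp\Var_if$, where $\Var_i$ is the one-site conditional variance. By Dobrushin's theorem \cite[Chapter 8]{Ge} these distributions converge to $\nu^y$ on bounded local functions. Therefore $\Var_{\nu^y}f\le C\varepsilon^2\int\|\nabla f\|^2d\nu^y$. It remains to integrate in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
Let $\hat b(y)$ be a Borel $l^2$-valued version of $\Exp[b(x)\,|\,Y=y]$. For a fixed point $x$ put
$$
g_\varepsilon(x)=\varepsilon^{-1}\,\Exp\|b(x)-\hat b(x+\zeta)\| .
$$
Applying Lemma \ref{mmse} to every $b_k$, we see that $\|g_\varepsilon\|_2$ stays bounded as $\varepsilon\to0$. If $\|x-x'\|\le\varepsilon$, then $x+\zeta$ and $x'+\zeta$ can be coupled so that they are equal with probability at least $1-\pi^{-1/2}>\frac13$. Hence
$$
\varepsilon^{-1}\|b(x)-b(x')\|\le3\bigl(g_\varepsilon(x)+g_\varepsilon(x')\bigr).
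$$

Let $X$, $X'$ be $2$-regular integral curves with $X_0=X'_0$. Apply Lemma \ref{branch} to $X-X'$ with $|v|_\varepsilon=\|v\|/\varepsilon$. By symmetry it suffices to show that $\Exp\int_0^TI_{E_\varepsilon}g_\varepsilon(X_t)\,dt\to0$. This quantity equals $\int_0^T\!\int g_\varepsilon\rho^\varepsilon\,d\nu\,dt$, where $\rho^\varepsilon$ is the density of the image of $I_{E_\varepsilon}\,dt\otimes\Prob$ under $(t,\omega)\mapsto(t,X_t)$. The function $\rho^\varepsilon$ has integral $|E_\varepsilon|\to0$, and it is dominated by the density of $X_t$, which is square integrable. So $\rho^\varepsilon\to0$ in $L^2(dt\otimes\nu)$, and the claim follows.
\end{proof}

\section{Examples of non-uniqueness}

Throughout this section $V(t)=\sqrt{1+t^2}$.

\begin{theorem}\label{counter}
There are a probability measure $\nu$ on $\R^\infty$ and a field $b$ with the following properties. Every $b_k$ belongs to $\Cyl$, the functions $\|b\|$ and $\dv_\nu b$ are bounded, every $\beta_k$ and $\|Db\|_{HS}$ are integrable in every power, and (\ref{main-eq}) has two different $L^\infty$-solutions on $[0,2]$ with the same initial value. Moreover, any one of the following can be required in addition.
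\begin{itemize}
\item[1)] $\|b_k\|_\infty\|\beta_k\|_\infty\le\lambda_k$ for all $k$, where $\lambda_k>0$ is a given sequence with $\sum_k\lambda_k=\infty$.
\item[2)] $|\beta_k|\le1$ for all $k$, and $\sum_k\|b_k\|_\infty^\alpha<\infty$ for every $\alpha>1$.
\item[3)] $\nu$ is the infinite power of a measure on $\R^3$ with density proportional to $e^{-V(z)-V(u)-V(v)-W(z,u,v)}$. Here $W$ is smooth and
$$
|W|+\|\nabla W\|+\|D^2W\|_{HS}\le\Theta(|z|),
$$
where $\Theta\ge0$ is a given nondecreasing unbounded function.
\end{itemize}
\end{theorem}

\begin{remark}
Items 1) and 2) show that the summability in Corollary \ref{cor} is sharp. If $\Theta$ in item 3) were bounded, Theorem \ref{gibbs} would give uniqueness. Item 3) also shows that a lower bound on the Hessian of the potential, which gives uniqueness by \cite{AT}, cannot be relaxed to a bound tending to $-\infty$, however slowly.
\end{remark}

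Each factor of the basic example is a plane, divided into horizontal lanes by thin slits of very low density. A Sobolev function can tell even lanes from odd ones at almost no cost. The field moves a particle in the $j$th plane to the next lane if the particle in the $(j+1)$st plane has ended in an odd lane. The final parities then solve an infinite system which has two solutions. This system is Tsirelson's equation in discrete time (see \cite{Yo}), and the accumulation of steps at one instant is as in Depauw's example \cite{De}.

\subsection{The building block}

For $j\ge1$ set
$$
\eta_j=2^{-j-3},\quad g_j=2^{-j^2-2},\quad L_j=2^{-j^3},\quad h_j=L_j^2,\quad K_j=j^4 .
$$
Below $C$ denotes constants independent of $j$, so that fixed powers of $K_j$ and $\eta_j^{-1}$ are bounded by $C^j$. In this subsection we omit the index $j$.

Let $d(y)$ be the distance from $y$ to $\mathbb Z$. Fix a smooth even function $\psi$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Put
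$$
\varrho(\tau,y)=\frac1{Z(\tau)}\exp\Bigl(-K\bigl[1-\psi(d(\tau)/\eta)\bigr]\,\psi(d(y)/g)\Bigr),
$$
where $Z(\tau)\in[\frac12,1]$ is chosen so that $\int_0^1\varrho\,dy=1$. This function is smooth, positive and $1$-periodic in both variables. It is even in $y$ and nondecreasing in $y\in[0,\frac12]$, and it equals $1$ if $d(\tau)\le\eta$. Since $\int_0^1\psi(d(y)/g)\varrho\,dy\le8g$, differentiation gives
\begin{equation}\label{rho-est}
|\partial_\tau\log\varrho|\le C^j\bigl(g+I_{\{d(y)\le2g\}}\bigr),\quad
|\partial_\tau^2\varrho|\le C^j\varrho,\quad
|\partial_y\log\varrho|\le\frac{C^j}gI_{\{d(y)\le2g\}} .
\end{equation}

Define
$$
a(\tau,y)=-\frac1{\varrho(\tau,y)}\int_0^y\partial_\tau\varrho(\tau,y')\,dy',
\qquad\mbox{so that}\quad\partial_\tau\varrho+\partial_y(\varrho a)=0 .
$$
The function $a$ is $1$-periodic in both variables and odd in $y$. We have
\begin{equation}\label{a-est}
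|a|\le C^jd(y),\qquad|\partial_\tau a|\le C^j,\qquad|\partial_ya|\le C^j\bigl(g+I_{\{d(y)\le2g\}}\bigr).
\end{equation}
The first two bounds follow from (\ref{rho-est}) and the monotonicity of $\varrho$ on $[0,\frac12]$. The third follows from $\partial_ya=-\partial_\tau\log\varrho-a\,\partial_y\log\varrho$.

Choose a smooth $1$-periodic function $\vartheta(\tau)$, supported in $\{d(\tau)\le\eta\}$, with $\int_0^1\vartheta=1$ and $|\vartheta|+|\vartheta'|\le C^j$. For $n\in\{0,1\}$ consider the equation
\begin{equation}\label{lane}
\frac{dy}{d\tau}=a(\tau,y)+n\,\vartheta(\tau).
\end{equation}
Along its solutions the derivative of $\int_0^y\varrho(\tau,y')\,dy'$ equals $n\vartheta(\tau)$. Therefore every solution satisfies $y(\tau+1)=y(\tau)+n$.

Finally, let $\pi(y)$ be a smooth $2$-periodic function with values in $[0,1]$ such that $|\pi'|\le C/g$ and $\pi(y)$ is the parity of $\lfloor y\rfloor$ whenever $d(y)\ge g$. Set
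$$
f(\tau,y)=\bigl[1-\psi(d(\tau)/(2\eta))\bigr]\pi(y),\qquad
U=\{d(\tau)\ge4\eta,\ d(y)\ge g\}.
$$
On $U$ the function $f$ equals the parity of $\lfloor y\rfloor$. Moreover,
\begin{equation}\label{f-est}
|\partial_\tau f|\le C^j,\qquad|\partial_yf|\le C/g,\qquad\varrho\le2e^{-K}\ \mbox{ wherever }\partial_yf\ne0 .
\end{equation}

\subsection{Product case}

We use the coordinates $x_0,u_1,v_1,u_2,v_2,\dots$ and write $\tau_j=u_j/L_j$, $y_j=v_j/h_j$. Let $\nu$ be the product of the normalized measures
$$
e^{-V(x_0)}dx_0,\qquad\varrho_j(\tau_j,y_j)\,e^{-V(u_j)-V(v_j)}du_j\,dv_j,\quad j\ge1 .
$$
Since $|V'|\le1$, the law of $(\tau_j,y_j)$ modulo $1$ has density at most $e^2\varrho_j$. By (\ref{rho-est}) the logarithmic derivatives along $x_0$, $u_j$, $v_j$ are bounded by $1$, $C^j/L_j$, $C^j/(g_jh_j)$ respectively.

Let $\phi_j\ge0$ be smooth and supported in $I_j=(2^{-j},2^{1-j})$, with $\int\phi_j=1$ and $\phi_j+|\phi_j'|\le C^j$. The field $b$ is given by
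\begin{equation}\label{field}
\begin{gathered}
\dot x_0=1,\qquad\dot u_j=L_j\phi_j(x_0),\\
\dot v_j=h_j\phi_j(x_0)\bigl[a_j(\tau_j,y_j)+f_{j+1}(\tau_{j+1},y_{j+1})\,\vartheta_j(\tau_j)\bigr].
\end{gathered}
\end{equation}
Its components belong to $\Cyl$, and $|\dot u_j|\le C^jL_j$, $|\dot v_j|\le C^jh_j$. The field $\varrho_j\cdot(\dot u_j,\dot v_j)$ has zero divergence in $(u_j,v_j)$, because $\varrho_j=1$ on the support of $\vartheta_j$. Hence
$$
\dv_\nu b=-V'(x_0)-\sum_j\bigl(V'(u_j)\dot u_j+V'(v_j)\dot v_j\bigr),
$$
and the series converges uniformly.

{\bf The Sobolev norm.} Fix $1\le p<\infty$. The $j$th pair of components depends only on $x_0$, $u_j$, $v_j$, $u_{j+1}$, $v_{j+1}$. By (\ref{a-est}) and (\ref{f-est}), the $L^p(\nu)$-norms of its derivatives in these five variables are bounded by $C^j$ times
$$
L_j,\qquad\frac{h_j}{L_j},\qquad g_j^{1/p},\qquad\frac{h_j}{L_{j+1}},\qquad\frac{e^{-K_{j+1}/p}}{g_{j+1}h_{j+1}}
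$$
respectively. Each of these sequences decays faster than any geometric one. Thus $\|Db\|_{HS}\in L^p(\nu)$.

{\bf Two solutions.} Let $\mathcal U$ be the set where $-1<x_0<0$ and $(\tau_j,y_j)\in U_j$ for all $j$. Each of these independent conditions has positive probability, and the $j$th one fails with probability at most $C(\eta_j+g_j)$. So $\nu(\mathcal U)>0$. Take $\rho_0=I_{\mathcal U}/\nu(\mathcal U)$.

For a starting point in $\mathcal U$ let $m_j$ be the parity of $\lfloor y_j\rfloor$. Fix $n_1\in\{0,1\}$ and define $n_j\in\{0,1\}$ by
$$
n_{j+1}=n_j+m_j\pmod2 .
$$
Let $x_0$ move with unit speed, and let the $j$th pair solve its equations in (\ref{field}) with $f_{j+1}$ replaced by the constant $n_{j+1}$. This pair moves only while $x_0\in I_j$. By (\ref{lane}) it goes from $(\tau_j,y_j)$ to $(\tau_j+1,y_j+n_{j+1})$. The final point lies in $U_j$ and has parity $m_j+n_{j+1}=n_j$ modulo $2$.

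The interval $I_{j+1}$ is traversed before $I_j$. So while $x_0\in I_j$, the $(j+1)$st pair is in its final position, where $f_{j+1}=n_{j+1}$. Hence the curve we have constructed is an integral curve of $b$.

Its law at every time has a bounded density. Indeed, $x_0$ and the first $l$ pairs follow one of two smooth fields on $\R^{2l+1}$, obtained from (\ref{field}) by replacing $f_{l+1}$ with $0$ or with $1$. The divergences of these fields with respect to the marginal $\nu_l$ of $\nu$ are bounded by a constant independent of $l$. By Liouville's formula the law of these coordinates at time $t$ is at most $2e^{Ct}\nu(\mathcal U)^{-1}\nu_l$. Since $l$ is arbitrary, the whole law is at most $2e^{Ct}\nu(\mathcal U)^{-1}\nu$.

Thus each choice of $n_1$ gives an $L^\infty$-solution with initial value $\rho_0$. At time $2$ the parity of $\lfloor y_1\rfloor$ equals $n_1$, so the two solutions are then mutually singular. This proves the first assertion of Theorem \ref{counter}.

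\subsection{Sharpness of the summability condition}

We prove 1) and 2) by spreading each coordinate $x$ of the above example over several new ones. Let $B\ge1$ and $A$ be the bounds found above for the logarithmic derivative along $x$ and for the corresponding component of $b$.

Take a unit vector $\theta\in\R^n$ with positive entries, and replace $x$ by $x\theta+x^\perp\in\R^n$. Here $x^\perp\in\theta^\perp$ is an independent variable which does not move, with density proportional to $e^{-\delta V(\|x^\perp\|)}$ and $\delta=B\min_k\theta_k$. This amounts to adding idle coordinates and rotating a finite block. It preserves $\|b\|$, $\|Db\|_{HS}$, the divergence and the non-uniqueness. In the new coordinates
$$
|b_k|\le\theta_kA,\qquad|\beta_k|\le2\theta_kB .
$$

For 1), divide $\mathbb N$ into consecutive finite blocks, one for each old coordinate, so that the sum $S$ of the $\lambda_k$ over the block is at least $2AB$. Take $\theta_k^2=\lambda_k/S$. Then $\|b_k\|_\infty\|\beta_k\|_\infty\le2AB\theta_k^2\le\lambda_k$.

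For 2), take $n=\lceil4B^2\rceil$ and $\theta_k=n^{-1/2}$, so that $|\beta_k|\le1$. It is enough to consider $1<\alpha\le2$. The block contributes to $\sum_k\|b_k\|_\infty^\alpha$ at most
$$
n^{1-\alpha/2}A^\alpha\le5\,(AB)^{2-\alpha}A^{2\alpha-2}.
$$
For $x=u_j$ and $x=v_j$ we have $AB\le C^j2^{j^2}$ and $A\le C^j2^{-j^3}$, so these contributions are summable.

\subsection{Identical factors}

It remains to prove 3). We hide all the densities $\varrho_j$ in one measure on $\R^3$, and let the field select the factors in which they occur. We may assume that $\Theta(t)\le t$. Put
$$
W(z,u,v)=-\sum_j\psi(z-R_j)\log\varrho_j(u/L_j,v/h_j),
$$
where $R_1\ge5$ and $R_{j+1}\ge R_j+5$. Each term is bounded together with its derivatives. So the required bound on $W$ holds if $R_j$ grows fast enough, and then the logarithmic derivatives have all moments.

Let $(z_i,u_i,v_i)$, $i\ge0$, be the independent triples. We call $\{|z-R_j|\le1\}$ the $j$th window and $\{|z-R_j|\le1-\eta_j\}$ its core. Given a value of $z_i$ in the $j$th window, $(u_i,v_i)$ has the law of the $j$th pair of Subsection 7.2. On the window the density of $z_i$ is proportional to $e^{-V}$. Hence a point of the window misses the core with conditional probability at most $e^2\eta_j<\frac12$.

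Divide the indices $i\ge1$ into consecutive finite groups $G_j$, so large that with probability at least $1-2^{-j}$ some $z_i$, $i\in G_j$, lies in the $j$th window. Let $\chi_j$ be a smooth function with values in $[0,1]$, supported in the window and equal to $1$ on the core, with $|\chi_j'|\le C^j$. For $i\in G_j$ set
$$
\omega_i=\chi_j(z_i)\prod_{k\in G_j,\ k<i}\bigl(1-\chi_j(z_k)\bigr),\qquad\mbox{so that}\quad\sum_{i\in G_j}\omega_i\le1 .
$$

The field is defined as follows. The coordinates $z_i$ and $v_0$ do not move, and $\dot u_0=\psi(z_0)$. For $i\in G_j$ the velocity of $(u_i,v_i)$ is $\omega_i$ times that of the $j$th pair in (\ref{field}), with $x_0$ replaced by $u_0$ and $f_{j+1}$ replaced by
$$
\sum_{k\in G_{j+1}}\omega_k\,f_{j+1}(u_k/L_{j+1},v_k/h_{j+1}).
$$
Condition on all the $z_i$. Since the weights in each group sum to at most $1$, the estimates of Subsection 7.2 for $\|b\|$, for the divergence and for the derivatives in $u_i$, $v_i$ remain valid, uniformly in $(z_i)$.

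To estimate the derivatives in $z_k$, count the indices in $G_j$ which fall in the window, up to and including the first one which falls in the core. Call this number $N_j$. Then $\nu(N_j>l)\le2^{-l}$ and
$$
\sum_{i,k\in G_j}|\partial_{z_k}\omega_i|
\le2\sum_{k\in G_j}|\chi_j'(z_k)|\prod_{i\in G_j,\ i<k}\bigl(1-\chi_j(z_i)\bigr)\le C^jN_j .
$$
So the derivatives in the $z_k$ contribute at most $C+\sum_jC^jL_j(N_j+N_{j+1})$ to $\|Db\|_{HS}$. This is integrable in every power.

Finally, consider the event that $|z_0|<1$ and that, in every group, there is a first index in the window and it lies in the core. Its probability is at least
$$
\nu(|z_0|<1)\prod_j(1-2^{-j})(1-e^2\eta_j)>0 .
$$
On this event exactly one $\omega_i$ in each group equals $1$ and the others vanish. For every such sequence $(z_i)$ the system is that of Subsection 7.2 with some idle coordinates added. Integrating its two solutions over the event, we obtain two different bounded solutions with the same initial value. This completes the proof of Theorem \ref{counter}. \qed

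\section{The associated flows}

We conclude with the flows, whose existence and uniqueness were left open in \cite[Section 8]{KR}. Under curvature bounds they were constructed in \cite{AT}. The passage from the equation to the flow follows Ambrosio \cite{Am}.

\begin{definition}
A Borel mapping $X:[0,T]\times\R^\infty\to\R^\infty$ is an $L^{p^*}$-regular flow of $b$ if $X(0,x)=x$ and $X(\cdot,x)$ is a $p$-regular integral curve on the probability space $(\R^\infty,\nu)$.
\end{definition}

\begin{theorem}\label{flow}
Let the assumptions of Theorem \ref{main} hold, or those of Theorem \ref{gibbs} with $p=2$. Assume that $\dv_\nu b$ exists and that one of the following holds:
\begin{itemize}
\item[1)] $p>1$, $\exp(c(\dv_\nu b)_-)\in L^1(\nu)$ for some $c>0$, and $T=c\log p$;
\item[2)] $(\dv_\nu b)_-$ is bounded and $T$ is arbitrary.
\end{itemize}
Then $b$ has an $L^{p^*}$-regular flow $X$ on $[0,T]$, which is unique up to a $\nu$-null set of starting points. Every $L^{p^*}$-solution of (\ref{main-eq}) on $[0,T]$ is given by
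$$
\rho_t\cdot\nu=(\rho_0\cdot\nu)\circ X(t,\cdot)^{-1}.
$$
\end{theorem}

\begin{proof}
Uniqueness is a special case of $(U_p)$. Proposition \ref{exist} gives an $L^{p^*}$-solution with $\rho_0=1$. Represent it by a random integral curve, and let $\eta_x$ be the conditional law of this curve given that it starts at $x$. By $(U_p)$ the measure $\int\eta_x\otimes\eta_x\,d\nu(x)$ is concentrated on the diagonal. So for $\nu$-a.e. $x$ the measure $\eta_x$ is the Dirac mass at a curve $X(\cdot,x)$, which depends measurably on $x$. This is the flow.

Now let $X'$ be a random integral curve representing any $L^{p^*}$-solution. Conditionally on $\{\rho_0(X'_0)\le l\}$, for large $l$, both $X'$ and $X(\cdot,X'_0)$ are $p$-regular integral curves, so they coincide. Letting $l\to\infty$ gives the last assertion.
\end{proof}

\end{document}
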